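# A direct proof of Boddington's isomorphism for Kleinian singularities of type D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boddington proved that the Crawley-Boevey–Holland deformation $\mathcal O^\lambda$ of a Kleinian singularity of type $D_n$ is isomorphic, as a filtered algebra, to his algebra $D(q)$, for an explicit polynomial $q$ of degree $n$. We give a short proof from the definitions. We let the deformed preprojective algebra act on rational functions of one variable. The $n$ linear factors of $q$ sit on the arrows, and $q$ is their product along the Dynkin diagram. The proof treats all $n\ge4$ and all parameters at once, and uses no classification or flatness theorem.

## 1. The theorem

### The algebra $\mathcal O^\lambda$

Let $n\ge4$ and $m=n-3$. The extended Dynkin diagram of type $D_n$ consists of a chain of numbered vertices $1,\dots,m$, two leaves $a,b$ attached to $1$, and two leaves $c,d$ attached to $m$. Replace each edge by two opposite arrows. Write $e_i$ for the trivial path at $i$, and $\langle i_1i_2\cdots i_t\rangle$ for the shortest path visiting $i_1,\dots,i_t$ in that order. Paths are multiplied by concatenation from left to right. Put

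$$X_a=\langle1a1\rangle,\qquad X_b=\langle1b1\rangle,\qquad X_c=\langle mcm\rangle,\qquad X_d=\langle mdm\rangle,$$

$$L_1=X_a+X_b,\qquad L_k=\langle k,k-1,k\rangle\quad(1<k\le m),$$

$$R_m=X_c+X_d,\qquad R_k=\langle k,k+1,k\rangle\quad(1\le k<m).$$

Given a complex number $\lambda_i$ for each vertex, the *deformed preprojective algebra* $\Pi^\lambda$ of [CBH] is the path algebra over $\mathbb C$ modulo the relations

$$\langle a1a\rangle=\lambda_ae_a,\quad \langle b1b\rangle=\lambda_be_b,\quad \langle cmc\rangle=-\lambda_ce_c,\quad \langle dmd\rangle=-\lambda_de_d,\quad R_k-L_k=\lambda_ke_k. \tag{1}$$

Let $\mathcal O^\lambda=e_a\Pi^\lambda e_a$, and let $F_N\mathcal O^\lambda$ be the span of the loops at $a$ of length at most $N$. We shall use the three loops

$$U=\langle aba\rangle,\qquad V=\langle ada\rangle,\qquad W=\langle adba\rangle,$$

which have lengths $4$, $2n-4$ and $2n-2$.

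As in [B], assume that $\lambda_a+\lambda_b+2(\lambda_1+\dots+\lambda_m)+\lambda_c+\lambda_d=1$. Boddington's parameters $\mu_0,\dots,\mu_{n-1}$ are then the unique solution of

$$\begin{gathered}\lambda_a=\mu_1+\mu_0,\qquad \lambda_b=\mu_1-\mu_0,\qquad \lambda_k=\mu_{k+1}-\mu_k\quad(1\le k\le m),\\ \lambda_c=\mu_{n-1}-\mu_{n-2},\qquad \lambda_d=1-\mu_{n-1}-\mu_{n-2}.\end{gathered}\tag{2}$$

### The algebra $D(q)$

Let $K=\mathbb C(h)$, and let $\mathcal A=\bigoplus_{k\in\mathbb Z}\alpha^kK$ be the skew Laurent ring with $f(h)\alpha=\alpha f(h+1)$. For $q\in\mathbb C[h]$ of degree $n$, put

$$\rho=2q(-\tfrac12),\qquad \beta=\frac{q(h)\,q(-h-1)}{h(h+1)(2h+1)^2}\,\alpha^{-1}.$$

By definition [B, Definition 4.1], $D(q)$ is the subalgebra of $\mathcal A$ generated by

$$u=h^2,\qquad v=\alpha+\beta+\frac{2\rho}{1-4h^2},\qquad w=(\alpha-\beta)h-\frac{\rho}{1-4h^2}.$$

Give $u,v,w$ the weights $4$, $2n-4$, $2n-2$, and let $F_ND(q)$ be the span of the words of weight at most $N$. Finally, define polynomials $r,r_0,r_1$ by

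$$r(h)=\frac{2q(h)-\rho}{2h+1}=r_0(h^2)+h\,r_1(h^2).$$

**Theorem** ([B, Theorem 7.1]). *Let $q(h)=\prod_{i=0}^{n-1}(h+\mu_i)$. There is an algebra isomorphism $\Phi:\mathcal O^\lambda\to D(q)$ such that $\Phi(F_N\mathcal O^\lambda)=F_ND(q)$ for all $N$. It is determined by*

$$u=\Phi(U)+\mu_0^2,\qquad v=r_1(u)-2\Phi(V),\qquad w=r_0(u)-2\Phi(W+\mu_0V).\tag{3}$$

### Previous work

The only previous proof I know is Boddington's. It starts from the theorem of [CBH] that $\mathcal O^\lambda$ deforms the singularity, and uses Levy's classification of deformations [Le] to get $\mathcal O^\lambda\cong D(\tilde q)$ for an unknown $\tilde q$. It then needs a criterion for recognising the standard generators [B, Proposition 5.3]. The case $n=4$ of that criterion is separate and uses Levy's solution of the isomorphism problem. Nine further lemmas, which include solving four coupled recurrences, identify the generators and $\tilde q$.

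Losev's later classification [Lo] shows that every filtered quantization of a Kleinian singularity is some $\mathcal O^\lambda$. It does not by itself say which $\lambda$ belongs to a given $q$.

Hartwig [H] realised $D(q)$ by difference operators on even polynomials. He also showed that it is Morita equivalent to the algebra generated by the operators $h$, $\partial$ and $q\partial'$ used below. For the identification with $\mathcal O^\lambda$ he refers to [B]. Operators of this kind with $\deg q=4$ occur in Groenevelt's work on Wilson polynomials [G].

### What is new

The theorem is Boddington's, and the contribution here is the proof. Its new ingredient is an explicit representation of the whole algebra $\Pi^\lambda$ (Lemma 1). To construct it, one checks only the quadratic relations (1), and the polynomial $q$ can then be read off. No relation among the generators of $\mathcal O^\lambda$ or of $D(q)$ has to be computed.

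The action of $\mathcal A$ in Section 3 is Hartwig's, and the highest-term argument in Section 5 is adapted from the proof of [B, Theorem 4.3]. Both are verified here. Sections 2–5 contain the whole proof and invoke no result from the literature.

## 2. A representation of $\Pi^\lambda$

Let $E$ and $E'$ be the subfields of $K$ fixed by $h\mapsto-h$ and by $h\mapsto-1-h$, respectively. The divided differences

$$\partial f=\frac{f(h)-f(-h)}{2h},\qquad \partial'f=\frac{f(h)-f(-1-h)}{2h+1}$$

are an $E$-linear map $K\to E$ and an $E'$-linear map $K\to E'$. Both send $1$ to $0$ and $h$ to $1$, while $\partial(h^2)=0$ and $\partial'(h^2)=-1$. Hence, for $x,y\in\mathbb C$ and $f\in K$,

$$\partial\big((h+x)(h+y)\big)=x+y,\qquad \partial'\big((h+x)(h+y)\big)=x+y-1,\tag{4}$$

$$\partial\big((h+x)f\big)+(h-x)\,\partial f=f,\qquad \partial'\big((h+1-x)f\big)+(h+x)\,\partial'f=f.\tag{5}$$

It suffices to check (5) for $f=1$ and $f=h$, since these form a basis of $K$ over $E$ and over $E'$.

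Put $\ell_i=h+\mu_i$, so that $q=\ell_0\ell_1\cdots\ell_{n-1}$. Attach to the vertices the vector spaces

$$M_a=M_b=E,\qquad M_1=\dots=M_m=K,\qquad M_c=M_d=E'.$$

Let the arrow $\langle ij\rangle$ act as the following map $M_j\to M_i$. In a path, the rightmost arrow acts first.

$$\begin{aligned}
\langle a1\rangle f&=\partial(\ell_0\ell_1f), &\qquad \langle1a\rangle f&=f,\\
\langle b1\rangle f&=\partial(\ell_1f), & \langle1b\rangle f&=(h-\mu_0)f,\\
\langle k,k+1\rangle f&=\ell_{k+1}f, & \langle k+1,k\rangle f&=f\qquad(1\le k<m),\\
\langle mc\rangle f&=\ell_{n-2}f, & \langle cm\rangle f&=\partial'\big((h+1-\mu_{n-1})f\big),\\
\langle md\rangle f&=\ell_{n-2}\ell_{n-1}f, & \langle dm\rangle f&=\partial'f.
\end{aligned}$$

**Lemma 1.** *These maps make $\bigoplus_iM_i$ a left $\Pi^\lambda$-module. In the resulting action of $\mathcal O^\lambda$ on $M_a=E$,*

$$Uf=(h^2-\mu_0^2)f,\qquad Vf=\partial(q\,\partial'f),\qquad (W+\mu_0V)f=\partial\big(q\,\partial'(hf)\big).\tag{6}$$

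*Proof.* By (4), the loops $\langle a1a\rangle$, $\langle b1b\rangle$, $\langle cmc\rangle$, $\langle dmd\rangle$ act as the scalars

$$\mu_1+\mu_0,\qquad \mu_1-\mu_0,\qquad \mu_{n-2}-\mu_{n-1},\qquad \mu_{n-2}+\mu_{n-1}-1.$$

On $M_k$, the element $L_k$ acts as multiplication by $\ell_k$, and $R_k$ as multiplication by $\ell_{k+1}$. For $L_1$ and $R_m$ this is (5), with $x=\mu_0$ and $x=\mu_{n-1}$ respectively. In the other cases it is immediate. By (2), all the relations (1) hold.

Composing the arrows along the diagram gives

$$\langle ad1\rangle f=\partial(\ell_0\ell_1\cdots\ell_{n-1}\,\partial'f)=\partial(q\,\partial'f)\qquad(f\in M_1).$$

For $f\in M_a$ we have $\partial(\ell_1f)=f$, so $\langle1ba\rangle f=(h-\mu_0)f$. Now (6) follows from

$$U=\langle a1\rangle\langle1ba\rangle,\qquad V=\langle ad1\rangle\langle1a\rangle,\qquad W=\langle ad1\rangle\langle1ba\rangle.\qquad\square\tag{7}$$

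## 3. The action of $D(q)$ on the same space

Put $g(h)=\dfrac{q(h)}{h(2h+1)}$. Let $K$ act on itself by multiplication, and let $\alpha$ act by

$$(\alpha f)(h)=g(-h)f(h-1).$$

This operator is invertible and satisfies the commutation rule of $\mathcal A$, so $K$ becomes an $\mathcal A$-module. Since $\beta=g(h)g(-h-1)\alpha^{-1}$, we have

$$(\beta f)(h)=g(h)f(h+1).$$

**Lemma 2.** *The algebra $D(q)$ preserves $E$ and acts faithfully on it. For $f\in E$,*

$$vf=r_1(h^2)f-2\,\partial(q\,\partial'f),\qquad wf=r_0(h^2)f-2\,\partial\big(q\,\partial'(hf)\big).\tag{8}$$

*Proof.* For $f\in K$ put

$$Tf=rf-2q\,\partial'f=\frac{2q(h)f(-1-h)-\rho f(h)}{2h+1}.\tag{9}$$

By the definition of $\partial$,

$$\partial Tf=g(h)f(-1-h)+g(-h)f(h-1)-\rho\,\partial\Big(\frac{f}{2h+1}\Big).$$

The first term is $\beta f$ if $f$ is even, and $-\beta f$ if $f$ is odd. The second term is $\alpha f$. Also

$$\partial\Big(\frac1{2h+1}\Big)=\frac{-2}{1-4h^2},\qquad \partial\Big(\frac h{2h+1}\Big)=\frac1{1-4h^2}.$$

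Therefore

$$\partial Tf=vf,\qquad \partial T(hf)=wf\qquad(f\in E).\tag{10}$$

This is (8), because $\partial r=r_1(h^2)$ and $\partial(hr)=r_0(h^2)$. In particular $D(q)$ preserves $E$.

A nonzero element of $\mathcal A$ acts as a finite sum $f\mapsto\sum_kc_k(h)f(h+k)$, with $c_k\in K$ not all zero. If it killed $E$, we would have $\sum_kc_k(h)\,(h+k)^{2j}=0$ for all $j\ge0$. The elements $(h+k)^2$ of $K$ are distinct, so Vandermonde's determinant rules this out. $\square$

## 4. A spanning set for $\mathcal O^\lambda$

**Lemma 3.** *The space $F_N\mathcal O^\lambda$ is spanned by the paths $V^iW^jU^k$ of length at most $N$, where $i,k\ge0$ and $j\in\{0,1\}$.*

*Proof.* Let $\Pi^0$ be the graded algebra defined by (1) with all right-hand sides zero. A linear relation in $\Pi^0$ among paths of length $N$ holds in $\Pi^\lambda$ modulo shorter paths. By induction on $N$, it therefore suffices to show that the paths $V^iW^jU^k$ span $e_a\Pi^0e_a$. We work in $\Pi^0$.

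Let $S$ be the span of the paths whose two endpoints are numbered vertices. As an algebra, $S$ is generated by $e_1,\dots,e_m$, the arrows of the chain, and $X_a,X_b,X_c,X_d$. Put

$$H=\sum_kL_k=\sum_kR_k.$$

This element commutes with each $e_k$. It commutes with the arrows of the chain, because $R_k\langle k,k+1\rangle$ and $\langle k,k+1\rangle L_{k+1}$ are the same path, and likewise for the reverse arrows. Since $X_a^2=X_b^2=X_c^2=X_d^2=0$, we also have

$$HX_a=X_bH,\qquad HX_b=X_aH,\qquad HX_c=X_dH,\qquad HX_d=X_cH.$$

Thus $SH$ is a two-sided ideal of $S$, and it contains every $L_k=R_k=e_kH$.

Consider a loop at $1$ modulo $SH$. As $X_b\equiv-X_a$ and $X_c\equiv-X_d$, we may assume, up to sign, that it avoids $b$ and $c$. If it reverses direction at a numbered vertex, then it contains $\langle a1a\rangle$, $\langle dmd\rangle$, or some $L_k$ or $R_k$, and so it vanishes. Otherwise it runs back and forth between $a$ and $d$. It is then an alternating word $z$, possibly empty, in $X_a$ and $\langle1d1\rangle$. By induction on length, $e_1Se_1$ is spanned by the elements $zH^t$ with $t\ge0$.

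It follows that every nontrivial loop at $a$ is a linear combination of products $\langle a1\rangle z\cdot H^t\langle1a\rangle$. We compute the two factors.

- Since $\langle a1\rangle X_a=0$, the factor $\langle a1\rangle z$ is $0$, $V^i\langle a1\rangle$ or $V^i\langle ad1\rangle$.
- Since $H\langle1a\rangle=\langle1ba\rangle$ and $H\langle1ba\rangle=\langle1a\rangle U$, the factor $H^t\langle1a\rangle$ is $\langle1a\rangle U^k$ or $\langle1ba\rangle U^k$.

By (7) and $\langle a1a\rangle=0$, the product is $0$, $V^iU^{k+1}$, $V^{i+1}U^k$ or $V^iWU^k$. $\square$

## 5. Proof of the theorem

Lemma 1 gives a homomorphism $\Phi:\mathcal O^\lambda\to\operatorname{End}_{\mathbb C}(E)$. Lemma 2 identifies $D(q)$ with a subalgebra of $\operatorname{End}_{\mathbb C}(E)$. Comparing (6) with (8) gives (3).

*Image and filtration.* The equations (3) are triangular, so they express each of the triples $(u,v,w)$ and $(\Phi(U),\Phi(V),\Phi(W))$ in terms of the other. Give both triples the weights $4$, $2n-4$, $2n-2$. Since $\deg r=n-1$, the elements $r_1(u)$ and $r_0(u)$ have weights at most $2n-4$ and $2n-2$. Hence neither substitution raises weight. By Lemma 3, $F_N\mathcal O^\lambda$ is the span of the words in $U,V,W$ of path length at most $N$. Therefore $\Phi(F_N\mathcal O^\lambda)=F_ND(q)$ for all $N$, and the image of $\Phi$ is $D(q)$.

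*Injectivity.* Order the terms of an element of $\mathcal A$ by their power of $\alpha$. By (3), the highest terms of $\Phi(V)$ and $\Phi(W)$ are $-\frac12\alpha$ and $-\frac12\alpha(h-\mu_0)$. So the highest term of $\Phi(V^iW^jU^k)$ is

$$\left(-\tfrac12\alpha\right)^{i+j}(h-\mu_0)^j(h^2-\mu_0^2)^k.$$

It has degree $i+j$ in $\alpha$ and degree $j+2k$ in $h$. For $j\in\{0,1\}$, these two degrees determine $(i,j,k)$. Thus $\Phi$ sends the spanning family of Lemma 3 to a linearly independent family, and so $\Phi$ is injective. $\blacksquare$

## 6. Two complements

Neither complement is needed for the proof above. They recover Boddington's formulas for the isomorphism and his second description of $D(q)$.

### The map $\Phi$ is Boddington's isomorphism

Put $P=\ell_0\cdots\ell_{n-2}$ and

$$\eta=r-P=\frac{(2\mu_{n-1}-1)P-\rho}{2h+1}=\eta_0(h^2)+h\,\eta_1(h^2).$$

In our notation, the generators of $\mathcal O^\lambda$ in [B, Definition 7.2] are

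$$\hat u=U+\mu_0^2,\qquad \hat v=\langle aca\rangle-V+\eta_1(\hat u),\qquad \hat w=\langle acba\rangle-W+\mu_0\hat v+\eta_0(\hat u)-\mu_0\eta_1(\hat u).$$

Since $R_m$ acts as $\ell_{n-2}$, the sum $\langle ac1\rangle+\langle ad1\rangle$ acts as $f\mapsto\partial(Pf)$. Hence

$$\big(\langle ac1\rangle-\langle ad1\rangle\big)f+\partial(\eta f)=\partial Tf\qquad(f\in K).$$

Apply this to $f$ and to $(h-\mu_0)f$, with $f\in E$, and use (10). The result is that $\Phi$ sends $\hat u,\hat v,\hat w$ to $u,v,w$.

### The presentation of $D(q)$

Substitution in (9) gives, for $f\in K$,

$$h\,Tf=-T\big((h+1)f\big)-\rho f,\qquad T^2f=pf,\qquad\text{where }\ p=\frac{\rho^2-4q(h)q(-h-1)}{(2h+1)^2}.\tag{11}$$

Since $T$ preserves polynomials, $p=T^2(1)$ is a polynomial, of degree $2n-2$. Write $p=p_0(h^2)+h\,p_1(h^2)$.

Using the first identity twice gives $h^2\,Tf=T\big((h+1)^2f\big)+\rho f$. Take the arguments $f$ and $hf$ with $f\in E$, and apply $\partial$. By (10) and faithfulness,

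$$[u,v]=2w+v,\qquad [u,w]=2vu+w+\rho.\tag{12}$$

Next, (5) with $x=0$, together with (10) and (11), gives for $f\in E$

$$Tf=h\,vf-(w+v)f,\qquad T(hf)=h\,wf-(vu+w+\rho)f.$$

Applying $\partial T$ to these two equations yields

$$p_1(u)=wv-vw-v^2,\qquad p_0(u)=w^2-v^2u-vw-\rho v.\tag{13}$$

Relations (12) and (13) are those of [B, Theorem 4.3]. In the algebra they present, the generators commute modulo terms of lower weight, and modulo such terms $w^2$ is a polynomial in $u$ and $v$. So the monomials $v^iw^ju^k$ with $j\le1$ span that algebra. Their images in $\mathcal A$ have the distinct highest terms $\alpha^{i+j}h^{j+2k}$ and are therefore linearly independent. Hence (12) and (13) present $D(q)$, and the theorem holds with either description of this algebra.
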